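\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Virasoro constraints and the Hirota equations of $\C P^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

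\begin{abstract}
Milanov proved that the total ancestor potential of $\C P^1$ satisfies a
system of Hirota Quadratic Equations (HQE), by reducing them to the KdV
hierarchy near each critical value of the mirror model. We give a proof
which uses only formal expansions at $\la=\infty$. The Virasoro operators
of the vector fields vanishing at the spectral parameter $\la$ remove
the descendants of unity from the equations. What remains is a
cancellation of residues in the Okounkov--Pandharipande sum over
partitions. The Toda conjecture is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\C P^1$ and let $H=H^*(X;\C)$, with the Poincar\'e pairing
$(\ ,\ )$ and the basis formed by the unity $\one$ and the class $P$ of a
point. The Gromov--Witten invariants of $X$ are collected in two formal
functions of $\bt=\sum_{k\geq0}t_kz^k$, where $t_k=t_{k,0}\one+t_{k,1}P$.
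The {\em total descendant potential} is
\[
\D(\bt)=\exp\sum_{g,n,d}\frac{\ep^{2g-2}Q^d}{n!}\int_{[X_{g,n,d}]}
\prod_{i=1}^n\Big(\sum_k\ev_i^*(t_k)\psi_i^k\Big),
\]
where $[X_{g,n,d}]$ is the virtual class of the moduli space of stable
maps and $\psi_i$ is the cotangent line class at the $i$-th marked point.
The {\em total ancestor potential} at $\tau=tP$ is
\[
\A_\tau(\bt)=\exp\sum_{g,n,l,d}\frac{\ep^{2g-2}Q^d}{n!\,l!}
\int_{[X_{g,n+l,d}]}
\prod_{i=1}^n\Big(\sum_k\ev_i^*(t_k)\bar\psi_i^k\Big)
\prod_{i=n+1}^{n+l}\ev_i^*\tau ,
\]
where $2g-2+n>0$ and $\bar\psi_i$ is pulled back from
$\overline{\mathcal M}_{g,n}$. The genus-0 two-point invariants, with any
number of additional insertions of $\tau$, define an operator series
$S_\tau=1+S_1z^{-1}+\cdots$ by
$(S_{k+1}a,b)=\langle a\psi^k,b\rangle_{0,2}(\tau)$.

The space $\HH=H((z^{-1}))$ has the symplectic form
$\Omega(\ba,\bb)=\Res_{z=0}(\ba(-z),\bb(z))dz$ and the Lagrangian
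subspaces $\HH_+=H[z]$ and $\HH_-=z^{-1}H[[z^{-1}]]$. Put $\q=\bt-\one z$.
For a series $\bu=\bu_++\bu_-$, possibly infinite in both directions, let
$\hat\bu_+$ be $\ep$ times the derivative along $\bu_+$, and let
$\hat\bu_-$ be multiplication by $\Omega(\q,\bu_-)/\ep$. The {\em vertex
operator} $e^{\hat\bu}:=e^{\hat\bu_-}e^{\hat\bu_+}$ acts by
\[
(e^{\hat\bu}\T)(\bt)=e^{\Omega(\q,\bu)/\ep}\,\T(\bt+\ep\bu_+).
\]

The mirror model of $X$ is the function $F(y)=y+Qe^t/y$ on $\C^*$. Its two
Lefschetz thimbles $\beta_1,\beta_2\in H_1(\C^*,F^{-1}(\la);\Z)$ are paths
joining the two points of $F^{-1}(\la)$. They are oriented so that
$\phi=\beta_1+\beta_2$ is the counterclockwise circle. For a linear
combination $\beta$ of the thimbles and $k\geq0$, the {\em period vectors}
are
\[
I^{(-k)}_\beta=(P\,\pd_\la-\one\,\pd_t)\int_\beta
\frac{(\la-F)^k}{k!}\frac{dy}{y},\qquad
I^{(k)}_\beta=\pd_\la^kI_\beta^{(0)} .
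\]
Put $\f^\beta_\tau=\sum_{n\in\Z}I^{(n)}_\beta(-z)^n$ and
$\Gamma^\beta_\tau=e^{\hat\f_\tau^\beta}$. Let $\alpha=\beta_1/2$, and let
$c_\alpha\neq0$ be a solution of
$\pd_\la\log c_\alpha=-(I^{(0)}_\alpha,I^{(0)}_\alpha)$; its normalization
plays no role. Finally, put
\[
\be_\tau=\f^\phi_\tau/2\pi i,\qquad v_\tau=S_\tau\one,\qquad
w_\tau=-S_\tau Pz^{-1},
\]
and introduce two vertex operators whose coefficients are differential
operators in a variable $x$:
\begin{align*}
\Gamma^\delta_\tau&=
e^{(\hat\be_\tau-\hat w_\tau)(\ep\pd_x-\log\sqrt Q)}\,e^{x\hat v_\tau/\ep},\\
\Gamma^{\delta\#}_\tau&=
e^{x\hat v_\tau/\ep}\,e^{-(\hat\be_\tau-\hat w_\tau)(\ep\pd_x-\log\sqrt Q)} .
\end{align*}
The HQE of $\C P^1$ concern the 1-form
\begin{equation}\label{HQE}
\big(\Gamma_\tau^{\delta\#}\otimes\Gamma_\tau^\delta\big)\,c_\alpha
\big(\Gamma_\tau^\alpha\otimes\Gamma_\tau^{-\alpha}-
\Gamma_\tau^{-\alpha}\otimes\Gamma_\tau^{\alpha}\big)
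(\A_\tau\otimes\A_\tau)\,d\la .
\end{equation}
The two tensor factors depend on two copies $\bt',\bt''$ of the variables,
and the differential operators in $x$ are multiplied in the order written.
An expression is called {\em regular} if its expansion at $\la=\infty$
involves only non-negative integer powers of $\la$.

\begin{theorem}[Milanov {\cite[Theorem 1.1]{M1}}]\label{t1}
For every $\tau=tP$ and every $m\in\Z$, the restriction of \eqref{HQE} to
$\hat w'_\tau-\hat w''_\tau=m$ is regular.
\end{theorem}

Our argument first establishes the descendant form of these equations, so
it also gives the Toda conjecture.

\begin{corollary}\label{c1}
The potential $\D$ is a tau-function of the Extended Toda Hierarchy, in
the sense of \cite{M2}.
\end{corollary}

The proof of Theorem \ref{t1} in \cite{M1} follows the method of
\cite{G1}, as do later generalizations such as \cite{MT,CLPS}. Givental's
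formula expresses $\A_\tau$ through two Witten--Kontsevich tau-functions
and the asymptotics $R$ of oscillating integrals. Tameness and the
Picard--Lefschetz formula reduce regularity to a question at the two
critical values. There the vertex operators are conjugated by $R$, and the
Hirota form of Kontsevich's theorem is applied.

None of these steps is needed here, and no bilinear identity is assumed.
Apart from the standard properties of Gromov--Witten invariants, including
the relation \eqref{KM} between descendants and ancestors, we use two
results: the formula \eqref{OP} for the stationary invariants
\cite{OP1,OP2} and the Virasoro constraints \eqref{vir} \cite{G2,OP3}.
These are substantial theorems, and they take the place of Givental's
formula and Kontsevich's theorem. The gain is that the way from them to
the HQE is short and elementary. Let $L_k$ be the Virasoro operators. The
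combinations $L_k-\la L_{k-1}$ correspond to vector fields vanishing at
$\la$. We show that they act by the same scalar on each of the factors in
the bilinear expression, and that they are tangent to the hyperplanes on
which the HQE are imposed. This reduces the HQE to the stationary
invariants, where they follow by computing one residue.

The closest earlier work is Getzler's \cite{Ge}, which derives the Toda
conjecture of Eguchi and Yang \cite{EY} from its stationary part and the
Virasoro constraints; see also Dubrovin and Zhang \cite{DZ}. The choice of
inputs is taken from there. Those papers work with the flows of the
hierarchy, while the step which is new here, in subsections
\ref{s:vir}--\ref{s:ind}, works with the bilinear expression itself. Toda
equations for the stationary invariants are due to Okounkov and
Pandharipande \cite{OP1}, and the residue computation is the familiar one
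for discrete orthogonal polynomials (cf.\ \cite{BB}). Takasaki \cite{T}
observed that the operators $\Gamma^\delta$ amount to a $\la$-dependent
shift of $x$. Conjugating vertex operators by $S_\tau$ is Givental's idea
\cite{G1}. It is used in \cite[Section 3]{M1} in the opposite direction,
and we prove what we need of it in Section \ref{s:anc}.

\section{From Partitions to Descendants}

We prove the descendant form of the HQE, first for the stationary
invariants and then in general.

\subsection{The descendant equations}\label{s:def}
Put $\deg\ep=1$, $\deg Q=2$ and $\deg t_{k,a}=1-k-a$. By the dimension
constraint, $\log\D$ and $\log\A_0$ are homogeneous of degree $0$. Hence
$\D$ and $\A_0$ are power series in $Q$ and in the $t_{k,a}$ other than
$t_{0,0}$, with coefficients in $\C[\ep^{\pm1},t_{0,0}]$. We expand
everything in this way, allowing the coefficients to be Laurent series in
$\la^{-1}$. Two kinds of substitutions then make sense. One may translate
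each $t_k$ by a vector of order $\la^{-k-1}$. One may also add to $t_{0,0}$
a multiple of $\ep$, or a linear form in the other variables with
coefficients in $\C[\la,Q]$; this preserves regularity. Our bilinear
expressions are homogeneous when $\deg\la=1$, so it makes no difference
whether $Q$ is a formal variable or a non-zero number.

Let $C_0=0$ and $C_n=1+\frac12+\dots+\frac1n$. Define
\begin{align*}
\be&=\sum_{n\geq0}\frac{\la^n}{n!}P(-z)^{-n-1},\\
\g&=\frac12\one+\sum_{n\geq0}\frac{n!}{\la^{n+1}}Pz^n+
\sum_{n\geq0}\Big(\frac{\la^{n+1}}{2(n+1)!}\one-C_n\frac{\la^n}{n!}P\Big)
(-z)^{-n-1},
\end{align*}
and $\f=\log(\la/\sqrt Q)\,\be+\g$. For any $\bu$ and $\T$ we write
\[
B_\bu(\T)=(e^{\hat\bu}\otimes e^{-\hat\bu})(\T\otimes\T)
=e^{\Omega(\bt'-\bt'',\bu)/\ep}\,\T(\bt'+\ep\bu_+)\,\T(\bt''-\ep\bu_+).
\]

\begin{theorem}\label{t2}
For every $m\in\Z$, the restriction $\Theta_m$ of
$\la^{-1}\big(B_\f(\D)-B_{-\f}(\D)\big)$ to the hyperplane
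$\Omega(\bt'-\bt'',\be)=m\ep$ is regular.
\end{theorem}

On such a hyperplane we always eliminate $t''_{0,0}$. To make $\Theta_m$
explicit, put
\[
\sigma=-\Omega(\bt,\be)=\sum_{n\geq0}t_{n,0}\frac{\la^n}{n!},\qquad
\Psi^\pm(\bt)=e^{\pm\Omega(\bt,\g)/\ep}\,\D(\bt\pm\ep\g_+).
\]
The hyperplane is $\sigma''=\sigma'+m\ep$, and on it
\begin{equation}\label{Theta}
\Theta_m=\frac1\la\Big[\Big(\frac\la{\sqrt Q}\Big)^{m}\Psi^+(\bt')\Psi^-(\bt'')
-\Big(\frac\la{\sqrt Q}\Big)^{-m}\Psi^-(\bt')\Psi^+(\bt'')\Big].
\end{equation}

\subsection{The stationary invariants}
In this subsection $t_{n,0}=0$ for all $n\geq1$. We write
$s=t_{0,0}=\sigma$ and $V(\xi)=\sum_kt_{k,1}\xi^{k+1}/(k+1)!$.
By \cite{OP1,OP2} (see \cite[Theorem 1]{OP3}), the disconnected
invariants of degree $d$ are sums over the partitions $\nu$ of $d$:
\begin{equation}\label{OP}
\big\langle P\psi^{k_1},\dots,P\psi^{k_n}\big\rangle^\bullet_d=
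\sum_{|\nu|=d}\Big(\frac{\dim\nu}{d!}\Big)^2
\prod_{j=1}^n\frac{\mathbf p_{k_j+1}(\nu)}{(k_j+1)!},
\end{equation}
where
\[
\mathbf p_k(\nu)=\sum_{i\geq1}\big[(\nu_i-i+\tfrac12)^k-(-i+\tfrac12)^k\big]
+k!\,[z^k]\frac1{2\sinh(z/2)}
\]
and $[z^k]$ extracts a coefficient. Put
$M(s)=\sum_kt_{k,1}[z^{k+1}]\big(e^{sz}/2\sinh(\ep z/2)\big)$. Then
\begin{equation}\label{sum}
\D(s)=e^{M(s)/\ep}\sum_\nu\Big(\frac{\dim\nu}{|\nu|!}\Big)^2
\Big(\frac Q{\ep^2}\Big)^{|\nu|}\prod_{i\geq1}
\frac{e^{V(s+\ep(\nu_i-i+1/2))/\ep}}{e^{V(s+\ep(-i+1/2))/\ep}} .
\end{equation}
Indeed, at $s=0$ this is \eqref{OP}, and both sides are annihilated by the
string operator $\pd_s-\sum_kt_{k+1,1}\pd/\pd t_{k,1}-st_{0,1}/\ep^2$.

\begin{lemma}\label{stat}
The series $\Theta_m$ becomes regular when $t'_{n,0}=t''_{n,0}=0$ for all
$n\geq1$.
\end{lemma}

\begin{proof}
Fix $s_0$, and give the point $a=s_0+\ep(h+\frac12)$, $h=0,1,\dots$, the
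weight $\kappa(a)=(Q/\ep^2)^h/h!^2$. For a finite set $A$ of such points
put
\[
Z_A=\prod_{\{a,b\}\subset A}(a-b)^2\prod_{a\in A}\kappa(a)e^{V(a)/\ep}.
\]
A partition with at most $N$ parts is determined by the $N$ distinct
numbers $h_i=\nu_i-i+N$, and
$\dim\nu/|\nu|!=\prod_{i<j}(h_i-h_j)/\prod_ih_i!$ by the Frobenius formula.
Since $M(s+\ep)-M(s)=V(s+\ep/2)$, formula \eqref{sum} gives
\[
\D(s_0+N\ep)\equiv e^{M(s_0)/\ep}\,Q^{-N(N-1)/2}\sum_{|A|=N}Z_A
\pmod{Q^{N+1}}.
\]
The translation by $\pm\ep\g_+$ adds $\pm\ep/2$ to $s$ and
$\pm\ep\,k!\,\la^{-k-1}$ to $t_{k,1}$. The latter multiplies $e^{V(a)/\ep}$
by $(1-a/\la)^{\mp1}$, and $e^{M(s_0)/\ep}$ by $\gamma^{\pm1}$, where
$\gamma$ depends only on $s_0,\ep,\la$. Also $\Omega(\bt,\g)=-V(\la)/2$.
Therefore, at $s=s_0+(N+\frac12)\ep$ and modulo $Q^{N+1}$,
\[
\Psi^+\equiv G_N\,\gamma\,\la\Big(\frac\la{\sqrt Q}\Big)^Nr_N,\qquad
\Psi^-\equiv G_N\,\gamma^{-1}\Big(\frac\la{\sqrt Q}\Big)^{-N}p_N,
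\]
where $G_N=Q^{-N^2/2}e^{M(s_0)/\ep}$ is independent of $\la$ and
\begin{align*}
r_N(\la)&=e^{-V(\la)/2\ep}\sum_{|A|=N+1}Z_A\prod_{a\in A}(\la-a)^{-1},\\
p_N(\la)&=e^{V(\la)/2\ep}\sum_{|B|=N}Z_B\prod_{b\in B}(\la-b).
\end{align*}
Take $s'=s_0+(N+\frac12)\ep$ and $s''=s'+m\ep$ with $N$ large. Modulo a
power of $Q$ which tends to infinity with $N$, formula \eqref{Theta}
becomes
\begin{equation}\label{det}
\Theta_m\equiv G'_NG''_{N+m}\,\big(r'_N\,p''_{N+m}-p'_N\,r''_{N+m}\big).
\end{equation}
The coefficient of each monomial in $Q$, $t'_{k,1}$, $t''_{k,1}$ on the
right is a rational function of $\la$, with at most simple poles at the
points $a$. Writing $A=B\cup\{a\}$ we find
\[
\Res_{\la=a}r_N\,d\la=\kappa(a)\,p_N(a).
\]
The factor $\kappa(a)$ depends neither on $N$ nor on $V$. So the residues
of the two terms in \eqref{det} cancel, and these rational functions are
polynomials.
\end{proof}

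\subsection{The Virasoro operators}\label{s:vir}
Let $\pd_{n,a}=\pd/\pd t_{n,a}$, with $\pd_{n,a}=0$ for $n<0$. Let
$(n)_{k+1}=n(n+1)\cdots(n+k)$, and let $(n)'_{k+1}$ be the derivative of
this polynomial in $n$. The Virasoro constraints \cite[Theorem 3]{OP3}
state that
\begin{equation}\label{vir}
L_k\D=0,\qquad k\geq-1,
\end{equation}
where
\begin{align}
L_k={}&\sum_{n\geq0}\Big((n)_{k+1}\,q_{n,0}\pd_{n+k,0}
+(n+1)_{k+1}\,q_{n,1}\pd_{n+k,1}
+2(n)'_{k+1}\,q_{n,0}\pd_{n+k-1,1}\Big)\notag\\
&+\ep^2\sum_{i+j=k-2}(i+1)!\,(j+1)!\,\pd_{i,1}\pd_{j,1}
+\ep^{-2}\big(\delta_{k,-1}\,q_{0,0}q_{0,1}+\delta_{k,0}\,q_{0,0}^2\big).
\label{Lk}
\end{align}
Following \cite{G2}, we write these operators as quantized quadratic
forms. Define $\theta,\rho:H\to H$ by $\theta\one=\one$, $\theta P=0$ and
$\rho=2P\cup$. The operators
\[
\ell_0=z\pd_z+1-\theta+\rho/z,\qquad \ell_k=(\ell_0z)^{k+1}z^{-1}
\]
are infinitesimally symplectic, and for all $n\in\Z$
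\[
\ell_k(\one z^n)=(n)_{k+1}\one z^{n+k}+2(n)'_{k+1}Pz^{n+k-1},\qquad
\ell_k(Pz^n)=(n+1)_{k+1}Pz^{n+k}.
\]
Use the Darboux coordinates
$\bu=\sum_n(q_{n,0}\one+q_{n,1}P)z^n+(p_{n,0}P+p_{n,1}\one)(-z)^{-n-1}$.
Comparison with \eqref{Lk} shows that $L_k=\hat h_k$, where
$h_k(\bu)=\frac12\Omega(\bu,\ell_k\bu)$. Here the hat replaces $q_{n,a}$ by
$q_{n,a}/\ep$ and $p_{n,a}$ by $\ep\pd_{n,a}$, with derivatives on the
right.

\begin{lemma}\label{eigen}
For $k\geq0$, the operator $K_k=L_k-\la L_{k-1}-\la^k/4$ commutes with
$\sigma$ and annihilates both $\Psi^+$ and $\Psi^-$.
\end{lemma}

\begin{proof}
For $\bu=\sum u^{(n)}(-z)^n$, the equation $\ell_0\bu=\la z^{-1}\bu$ reads
\begin{equation}\label{rec0}
(\la-\rho)u^{(n+1)}=(\theta-n-1)u^{(n)},\qquad n\in\Z .
\end{equation}
Substitution shows that $\be$ and $\g$ satisfy it. Hence both are
annihilated by
\[
\ell:=\ell_k-\la\ell_{k-1}=(\ell_0z)^k(\ell_0-\la z^{-1}).
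\]
Let $h=h_k-\la h_{k-1}$. The commutator of $\hat h$ with
$\sigma=-\ep\hat\be-\Omega(-\one z,\be)\cdot(-1)$, which differs from
$-\ep\hat\be$ by a constant, is proportional to $\widehat{\ell\be}=0$.

The operators $e^{-\hat\g_-}\hat he^{\hat\g_-}$ and
$e^{\hat\g_+}\hat he^{-\hat\g_+}$ are the quantizations of $h(\bu-\g_-)$
and $h(\bu+\g_+)$. Their difference is a constant, because $\ell\g=0$ and
\[
h(\bu-\g_-)-h(\bu+\g_+)=h(\g_-)-h(\g_+)-\Omega(\bu,\ell\g).
\]
This constant is unchanged when $\g$ is replaced by $-\g$, so
\[
\hat h\,e^{\pm\hat\g}=e^{\pm\hat\g}\big(\hat h+h(\g_-)-h(\g_+)\big).
\]
Only the second line of \eqref{Lk} contributes to $h_k(\g_\pm)$. The
relevant coordinates of $\g$ are $q_{0,0}=1/2$, $q_{0,1}=1/\la$ and
$p_{j,1}=\la^{j+1}/(2(j+1)!)$, and they give
\[
h_k(\g_-)-h_k(\g_+)=(k-1)\la^k/4\qquad\text{for all }k\geq-1 .
\]
Thus $h(\g_-)-h(\g_+)=\la^k/4$. Since $\Psi^\pm$ is a scalar multiple of
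$e^{\pm\hat\g}\D$, the lemma follows from \eqref{vir}.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}\label{s:ind}
Use $\sigma$ as a coordinate in place of $t_{0,0}$. This does not affect
regularity. By Lemma \ref{eigen}, the operator $K_k$ contains no
$\pd/\pd\sigma$ in the new coordinates. It therefore restricts to the
hyperplane $\sigma''=\sigma'+m\ep$, and \eqref{Theta} gives
\begin{equation}\label{KTheta}
K'_k\Theta_m=K''_k\Theta_m=0,\qquad k\geq0 .
\end{equation}
By {\em depth} we mean the total degree in the variables $t_{n,0}$,
$n\geq1$, counting both copies. Since $q_{1,0}=t_{1,0}-1$ and
$(0)_{k+1}=0$ for $k\geq0$, formula \eqref{Lk} shows that
\[
K_k=-(k+1)!\,\pd_{k+1,0}+\la\,k!\,\pd_{k,0}+R_k ,
\]
where the middle term is absent for $k=0$, and $R_k$ has coefficients
polynomial in $\la$ and does not lower the depth.

Let $\Theta^{[d]}$ be the part of $\Theta_m$ of depth $d$. By Lemma
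\ref{stat}, $\Theta^{[0]}$ is regular. Assume that
$\Theta^{[0]},\dots,\Theta^{[d]}$ are regular. The depth $d$ part of
\eqref{KTheta} says that
\[
\pd'_{1,0}\Theta^{[d+1]}\qquad\text{and}\qquad
\big((k+1)\pd'_{k+1,0}-\la\,\pd'_{k,0}\big)\Theta^{[d+1]},\quad k\geq1,
\]
are regular. Hence $\pd'_{n,0}\Theta^{[d+1]}$ is regular for every
$n\geq1$, and likewise $\pd''_{n,0}\Theta^{[d+1]}$. Every monomial of
$\Theta^{[d+1]}$ contains one of these variables, so $\Theta^{[d+1]}$ is
regular.
\qed

\section{From Descendants to Ancestors}\label{s:anc}

It remains to rewrite Theorem \ref{t2} in the ancestor variables and to
insert the operators $\Gamma^\delta_\tau$.

\subsection{The operator $S$}
Let $S$ be the series $S_\tau$ at $\tau=0$. It is symplectic, $S=1+O(Q)$,
and $S_1\one=0$ by the string equation. The genus-1 potential without
descendants vanishes at $\tau=0$. So the Kontsevich--Manin relation
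(\cite[Theorem 5.1, Proposition 5.3]{G2}, \cite[Appendix 2]{CG}) takes
the form
\begin{equation}\label{KM}
\D(\bt)=e^{W(\q,\q)/2\ep^2}\A_0([S\bt]_+),
\end{equation}
where $W(\ba,\bb)=\Omega([S\ba]_+,S\bb)$ is a symmetric bilinear form on
$\HH_+$. Since $S$ is symplectic and preserves $\HH_-$, we have
\begin{equation}\label{SW}
\Omega([S\ba]_+,S\bu)=\Omega(\ba,\bu)+W(\ba,\bu_+),\qquad \ba\in\HH_+ .
\end{equation}

Let $E$ be quantum multiplication by $2P$, so that $E\one=2P$ and
$EP=2Q\one$. The quantum differential equation and the divisor equation
give $2zQ\pd_QS=ES-S\rho$. The dimension constraint gives
$(z\pd_z+2Q\pd_Q)S=[\theta,S]$. Combining the two,
\begin{equation}\label{inter}
(z\pd_z+1-\theta+E/z)\circ S=S\circ\ell_0 .
\end{equation}

\subsection{The period vectors}
Let $t=0$, and let $y_\pm=(\la\pm\sqrt{\la^2-4Q})/2$ be the roots of
$F(y)=\la$. Replacing $\alpha$ by $-\alpha$ only changes the sign of
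\eqref{HQE}, so we may assume that $\beta_1$ runs from $y_-$ to $y_+$.

\begin{lemma}\label{per}
We have $\be_0=S\be$ and, for a suitable determination of
$\log(\la/\sqrt Q)$, $\f_0^\alpha=S\f$. The function $c_\alpha$ is a
constant multiple of $1/(y_+-y_-)$.
\end{lemma}

\begin{proof}
We first show that the four series $S\be$, $S\f$, $\be_0$, $\f_0^\alpha$
satisfy
\begin{equation}\label{rec}
\pd_\la u^{(n)}=u^{(n+1)},\qquad
(\la-E)u^{(n+1)}=(\theta-n-1)u^{(n)} .
\end{equation}
The series $\be$ and $\f$ satisfy the first relation and \eqref{rec0}, so
for $S\be$ and $S\f$ this follows from \eqref{inter}. For the periods,
differentiation under the integral sign gives the first relation and
\[
I_\beta^{(-1-k)}=\int_\beta\frac{(\la-F)^k}{k!}
\Big(P+\frac Qy\one\Big)\frac{dy}y,\qquad k\geq0 .
\]
Now $(F-E)(P+\frac Qy\one)\frac{dy}y=(P-\frac Qy\one)\,dF$. Integrating by
parts, we get for $k\geq1$
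\[
(\la-E)I_\beta^{(-k)}-kI_\beta^{(-1-k)}=
\int_\beta\frac{(\la-F)^{k-1}}{(k-1)!}\Big(P-\frac Qy\one\Big)dF
=\theta I_\beta^{(-1-k)} .
\]
This is the second relation for $n\leq-2$. The cases $n\geq-1$ follow by
differentiating in $\la$.

Next, a solution of \eqref{rec} with
$u^{(-1)}\in\la^{-1}H[[\la^{-1}]]$ is zero. Indeed,
$(\la-E)\pd_\la u^{(-1)}=\theta u^{(-1)}$, so a leading term $c\la^{-j}$
of $u^{(-1)}$ would satisfy $(\theta+j)c=0$, which is impossible for
$j\geq1$. Thus $u^{(-1)}=0$, and \eqref{rec} makes the other components
vanish, because $\theta-n-1$ is invertible for $n\leq-2$.

Finally, $I_\phi^{(-1)}=2\pi iP$ and, since $y_+y_-=Q$,
\begin{equation}\label{I-1}
I_\alpha^{(-1)}=\log\frac{y_+}{\sqrt Q}\,P+\frac{y_+-y_-}2\,\one
=\log\frac\la{\sqrt Q}\,P+\frac\la2\,\one+O(\la^{-1}).
\end{equation}
As $S_1\one=0$, the corresponding components of $2\pi iS\be$ and $S\f$
agree with these up to $O(\la^{-1})$. This proves the first two claims.
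Differentiating \eqref{I-1} gives
$(I_\alpha^{(0)},I_\alpha^{(0)})=\la/(\la^2-4Q)$, which proves the third.
\end{proof}

\subsection{The ancestor equations in scalar form}
For any $\tau=tP$ put
\[
\Phi(\bt',\bt'')=c_\alpha
\big(B_{\f^\alpha_\tau}(\A_\tau)-B_{-\f^\alpha_\tau}(\A_\tau)\big).
\]

\begin{lemma}\label{scalar}
For every $m\in\Z$, the restriction of $\Phi$ to the hyperplane
$\Omega(\bt'-\bt'',\be_\tau)=m\ep$ is regular.
\end{lemma}

\begin{proof}
The periods depend on $Q$ and $t$ only through $Qe^t$, and by the divisor
equation so does $\A_\tau$. We may therefore take $t=0$. Put
$\bar\bt=[S\bt]_+$. From \eqref{KM}, \eqref{SW} and Lemma \ref{per},
\[
B_{\pm\f}(\D)(\bt',\bt'')=e^{W(\f_+,\f_+)}\,
e^{(W(\q',\q')+W(\q'',\q''))/2\ep^2}\,
B_{\pm\f_0^\alpha}(\A_0)(\bar\bt',\bar\bt''),
\]
and $\Omega(\bar\bt,\be_0)=\Omega(\bt,\be)$. The change of variables
$\bt\mapsto\bar\bt$ is invertible and independent of $\la$. On each
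hyperplane, the second exponential and its inverse are regular. So Theorem
\ref{t2} proves the lemma with $c_\alpha$ replaced by
\[
b(\la)=\la^{-1}e^{W(\f_+,\f_+)}=\la^{-1}+O(\la^{-2}),
\]
where we used $W(\one,\one)=0$.

The regularity just proved determines $b$. Take $m=1$ and the point
$\bar\bt'=0$, $\bar\bt''=\ep\one$. All arguments of $\A_0$ are then
multiples of $\ep$, so $\A_0=1+O(\ep)$ because $2g-2+n>0$ in its
definition. By \eqref{I-1}, the coefficient of $\ep^0$ in our expression
is $b(\la)(y_+-y_-)/\sqrt Q$. Thus $b(\la)(y_+-y_-)=1+O(\la^{-1})$ is
regular, and hence equal to $1$. By Lemma \ref{per}, $c_\alpha$ is a
constant multiple of $b$.
\end{proof}

\subsection{Proof of Theorem \ref{t1} and Corollary \ref{c1}}
We have $[v_\tau]_+=\one$, and both $\be_\tau$ and $w_\tau$ are of the form
$-Pz^{-1}+O(z^{-2})$. Hence the linear form
\[
\eta=\Omega(\bt''-\bt',\be_\tau-w_\tau)
\]
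does not involve $t'_0$ or $t''_0$. Its coefficients are polynomial in
$\la$, as are those of $\be_\tau$. The operator $e^{x\hat v_\tau/\ep}$
translates $\bt$ by $x\one$, and $e^{\eta\pd_x}$ translates $x$ by $\eta$.
Therefore \eqref{HQE} equals
\[
e^{x\Omega(\q',v_\tau)/\ep^2}\;
\Phi\big(\bt'+x\one,\ \bt''+(x+\eta)\one\big)\;
e^{\eta(\pd_x-\ep^{-1}\log\sqrt Q)}\;
e^{x\Omega(\q'',v_\tau)/\ep^2}\,d\la .
\]
The three exponentials are regular. The difference of the two arguments of
$\Phi$ satisfies
\[
\Omega(\bt'-\bt''-\eta\one,\be_\tau)=\Omega(\bt'-\bt'',w_\tau)
=\ep(\hat w'_\tau-\hat w''_\tau)=m\ep .
\]
So the remaining factor is regular by Lemma \ref{scalar}. This proves
Theorem \ref{t1}.

The same computation applies with
$\D,\ \f,\ \be,\ \one,\ -Pz^{-1},\ \la^{-1}$ in place of
$\A_\tau,\ \f^\alpha_\tau,\ \be_\tau,\ v_\tau,\ w_\tau,\ c_\alpha$. It turns
Theorem \ref{t2} into the HQE of \cite{M2}. By \cite[Theorem 1.1]{M2}, the
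non-vanishing solutions of those equations are exactly the tau-functions
of the Extended Toda Hierarchy, which gives Corollary \ref{c1}.
\qed

\begin{thebibliography}{CLPS}

\bibitem[BB]{BB} A. Borodin, D. Boyarchenko,
{\em Distribution of the first particle in discrete orthogonal polynomial
ensembles}, Comm. Math. Phys. 234 (2003), 287--338.

\bibitem[CLPS]{CLPS} G. Carlet, J. van de Leur, H. Posthuma, S. Shadrin,
{\em Enumeration of hypermaps and Hirota equations for extended rationally
constrained KP}, arXiv:2211.12259.

\bibitem[CG]{CG} T. Coates, A. Givental,
{\em Quantum Riemann--Roch, Lefschetz and Serre},
Ann. of Math. 165 (2007), 15--53.

\bibitem[DZ]{DZ} B. Dubrovin, Y. Zhang,
{\em Virasoro symmetries of the extended Toda hierarchy},
Comm. Math. Phys. 250 (2004), 161--193.

\bibitem[EY]{EY} T. Eguchi, S.-K. Yang,
{\em The topological $CP^1$ model and the large-$N$ matrix integral},
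arXiv:hep-th/9407134.

\bibitem[Ge]{Ge} E. Getzler, {\em The Toda conjecture},
in: Symplectic geometry and mirror symmetry (Seoul, 2000),
World Scientific, 2001, 51--79.

\bibitem[G1]{G1} A. Givental,
{\em $A_{n-1}$ singularities and $n$KdV hierarchies},
Mosc. Math. J. 3 (2003), 475--505.

\bibitem[G2]{G2} A. Givental,
{\em Gromov--Witten invariants and quantization of quadratic Hamiltonians},
Mosc. Math. J. 1 (2001), 551--568.

\bibitem[M1]{M1} T. Milanov,
{\em Gromov--Witten theory of $\C P^1$ and integrable hierarchies},
arXiv:math-ph/0605001.

\bibitem[M2]{M2} T. Milanov,
{\em Hirota quadratic equations for the extended Toda hierarchy},
Duke Math. J. 138 (2007), 161--178.

\bibitem[MT]{MT} T. Milanov, H.-H. Tseng,
{\em The spaces of Laurent polynomials, $\mathbb P^1$-orbifolds, and
integrable hierarchies}, arXiv:math/0607012.

\bibitem[OP1]{OP1} A. Okounkov, R. Pandharipande,
{\em Gromov--Witten theory, Hurwitz theory, and completed cycles},
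Ann. of Math. 163 (2006), 517--560.

\bibitem[OP2]{OP2} A. Okounkov, R. Pandharipande,
{\em The equivariant Gromov--Witten theory of $\mathbf P^1$},
Ann. of Math. 163 (2006), 561--605.

\bibitem[OP3]{OP3} A. Okounkov, R. Pandharipande,
{\em Virasoro constraints for target curves},
Invent. Math. 163 (2006), 47--108.

\bibitem[T]{T} K. Takasaki, {\em Two extensions of 1D Toda hierarchy},
arXiv:1002.4688.

\end{thebibliography}

\end{document}
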